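\documentclass[11pt]{amsart}
\usepackage{amssymb,amscd}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Le}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem*{ThH}{Theorem H}
\newtheorem*{ThA}{Theorem A}
\newtheorem*{ThD}{Theorem D}
\theoremstyle{remark}
\newtheorem{Rem}{Remark}[section]

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\Cst}{\mathbb{C}^\ast}
\newcommand{\us}{\underline{\mathbb{C}}^\ast_M}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\dlog}{\operatorname{dlog}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\lra}{\longrightarrow}

\begin{document}

\title{Deligne cohomology and step functions}
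\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

This paper gives a short and explicit proof of P.~Gajer's theorem that
Deligne cohomology, smooth or holomorphic, classifies principal
$B^s\Cst$-bundles with $k$-connections \cite{gaj}. We begin with the
groups to be described and the standard facts about them that will be used.

For a smooth complex projective variety $X$ and $q\geq1$, the Deligne
complex is
\[ \Z(q)_D:\quad (2\pi\sqrt{-1})^q\Z\lra\cO_X\lra\Omega^1_X\lra\cdots
   \lra\Omega^{q-1}_X. \]
On a smooth manifold $M$, always second countable, smooth complex forms
give the analogous complex $\Z(q)^\infty_D$. The exponential map makes
these complexes quasi-isomorphic to $\cK[-1]$, where $\cK$ is
\[ \cO_X^\ast\xrightarrow{\dlog}\Omega^1_X\to\cdots\to\Omega^{q-1}_X
   \qquad\text{or}\qquad
   \us\xrightarrow{\dlog}\mathcal A^1_{M,\C}\to\cdots\to
   \mathcal A^{q-1}_{M,\C}. \]
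On a manifold the hypercohomology of a bounded complex of sheaves is the
direct limit of the \v Cech groups of the open covers
\cite[\S1.3]{bry}, and every \v Cech class contains an alternating
cocycle \cite[no.~20]{ser}. So Deligne cohomology in degree $r$ is the
\v Cech group $\check\bH^{r-1}(\cK)$. For $r\geq2$ its natural map to
integral cohomology is the composition
\begin{equation}\label{char}
 \check\bH^{r-1}(\cK)\lra H^{r-1}(M,\us)\cong H^r(M,\Z),
\end{equation}
where $M=X$ in the holomorphic case. The upper rows of the two diagrams
below are the classical exact sequences giving the kernel and image of
\eqref{char}; see \cite[Theorem~1.5.3]{bry} and \cite[\S7]{ev}. In them
$A^{p-1}_\C(M)$ is the group of complex $(p-1)$-forms,
$A^{p-1}_\C(M)_0$ the subgroup of closed forms with integral periods,
$J^p(X)$ the intermediate Jacobian, and $H^{p,p}_\Z(X)$ the group of
integral classes of type $(p,p)$.

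Write $L(M;s,m)$ for the group of equivalence classes of smooth principal
$B^s\Cst$-bundles over $M$ with $k$-connections, $1\leq k\leq m$, and
$L^{hol}(X;s,m)$ for its holomorphic counterpart. The definitions are
recalled in Sections 1 and 2. In particular $L(M;s,0)$ consists of
isomorphism classes of bundles. We keep Gajer's letters for his theorems.

\begin{ThH}
If $p\geq2$, then $H^p(M,\Z)\cong L(M;p-2,0)$.
\end{ThH}

\begin{ThA}
Let $p\geq2$, and let $L_0$ be the group of classes of $k$-connections,
$1\leq k\leq p-1$, on the trivial $B^{p-2}\Cst$-bundle over $M$. There is
an isomorphism of short exact sequences
{\small\[\begin{CD}
0 @>>> \dfrac{A^{p-1}_\C(M)}{A^{p-1}_\C(M)_0} @>>>
  \bH^p(M,\Z(p)^\infty_D) @>>> H^p(M,\Z) @>>> 0\\
@. @VV{\cong}V @VV{\cong}V @VV{\cong}V @.\\
0 @>>> L_0 @>>> L(M;p-2,p-1) @>>> L(M;p-2,0) @>>> 0.
\end{CD}\]}
\end{ThA}

\begin{ThD}
For all $r\geq2$ and $q\geq1$,
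\[ \bH^r(X,\Z(q)_D)\cong L^{hol}(X;r-2,q-1). \]
For $p\geq1$ this gives an isomorphism of short exact sequences
{\small\[\begin{CD}
0 @>>> J^p(X) @>>> \bH^{2p}(X,\Z(p)_D) @>>> H^{p,p}_\Z(X) @>>> 0\\
@. @VV{\cong}V @VV{\cong}V @VV{\cong}V @.\\
0 @>>> L' @>>> L^{hol}(X;2p-2,p-1) @>>> L'' @>>> 0.
\end{CD}\]}%
Here $L'$ consists of the topologically trivial classes, that is, those
with trivial underlying smooth bundle, and $L''$ of the isomorphism
classes of smooth $B^{2p-2}\Cst$-bundles that admit a holomorphic
structure with holomorphic $k$-connections, $1\leq k\leq p-1$.
\end{ThD}

Three points in the arXiv text of \cite{gaj}, to which all our references
are made, need interpretation: which maps are smooth, which relation
holds on the last $k$-connection, and what a holomorphic structure means
in $L''$. In each case we take the meaning used in Gajer's proofs.
Appendix~A shows that the literal alternatives fail.

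The only earlier proof of Theorems A and D that we know is Gajer's. It
puts differentiable structures on the groups $B^n\Cst$ and $EB^n\Cst$,
forms bar resolutions of the smooth and holomorphic sheaves of units and
of forms, shows that they are soft, and applies the theory of acyclic
resolutions. Theorem~A is then reached through two further theorems, on
flat connections and on scalar curvature.

The proof below needs neither exactness nor softness of the bar
complexes of sheaves. It rests on the observation that \emph{a bundle with
$k$-connections is already a \v Cech cocycle of $\cK$}, on a cover
indexed by the interval $(0,1)$. For example, a map $g\colon M\to B\Cst$
assigns to each point a step function $[0,1)\to\Cst$, up to a constant
factor. If $U_c$ is the set where no breakpoint lies at $c$, then the
ratios $g(c_1)/g(c_0)$ on $U_{c_0}\cap U_{c_1}$ are transition functions.
Formula \eqref{psi} does the same in all degrees. It does not
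differentiate anything, so one argument serves the smooth and the
holomorphic case, and it describes the isomorphism explicitly.

The ingredients have a history. The step function model of $EG$ is
Segal's \cite{seg}. As algebra, \eqref{psi} is the familiar passage from
noncommutative differential forms to normalized cochains; see Karoubi
\cite{kar}, whose work Gajer also relates to the bar complex. The inverse
formula \eqref{phi} imitates Weil's \cite{wei}. In degree one it is
tom~Dieck's classifying map \cite{td}, and a recursive version for
differential forms appears, unused in the proofs, in
\cite[Remark~2.1]{gaj}. The recursion \eqref{h} is the usual way of
building a chain homotopy. Recently Xiao and Perea \cite{xp} obtained
continuous maps to $B^nG$ from \v Cech cocycles by making the softness
argument algorithmic. What we add is the cover $\{U_c\}$ and the direct
comparison that it permits.

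Sections 1 and 2 set up the objects. The comparison with \v Cech cochains
occupies Section~3, and Section~4 reads off the three theorems.

\section{Step functions and the groups $EB^nG$}

In this section we write the iterated bar construction, and smooth maps
into it, in terms of step functions. All abelian groups, including
$\Cst$, are written additively.

Let $R$ be the group of step functions $[0,1)\to\Z$ with finitely many
steps of the form $[a,b)$. Let $[t]$ be the indicator function of
$[0,t)$. Then $[0]=0$, $[1]=1$, and the $[t]$ with $0<t\leq1$ form a
basis of $R$.

A point $|x_0,\dots,x_m,g_0,\dots,g_m|$ of Milgram's $EG$ \cite{mil} is
the step function with values $g_0,\dots,g_m$ on consecutive intervals of
lengths $x_0,\dots,x_m$: the simplicial identifications delete empty
steps and merge equal neighbors. Thus $EG=R\otimes G$ and
$BG=(R/\Z)\otimes G$, and
\[ EB^nG=R\otimes(R/\Z)^{\otimes n}\otimes G. \]
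We write its generators as $(a_0|\cdots|a_n)f$, with $a_j\in R$ and
$f\in G$. Such a symbol is zero if $a_j=1$ for some $j\geq1$. The bar
differential $EB^nG\to B^{n+1}G\subset EB^{n+1}G$ is
\[ \sigma\bigl((a_0|\cdots|a_n)f\bigr)=(1|a_0|\cdots|a_n)f. \]
Its kernel is $B^nG$, the span of the symbols with $a_0=1$.

Put $\cF^0=\us$ and $\cF^k=\mathcal A^k_{M,\C}$ for $k>0$. A \emph{smooth
section} $w$ of $EB^n\cF^k$ assigns to each $x\in M$ an element of
$EB^nG$, where $G$ is $\Cst$ or $\Lambda^kT^\ast_xM\otimes\C$, and is
locally a finite sum of monomials
\begin{equation}\label{mono}
 x\longmapsto\bigl([t_0(x)]\,|\cdots|\,[t_n(x)]\bigr)f(x).
\end{equation}
The \emph{breakpoints} $t_j$ are smooth functions with values in $[0,1]$,
and the \emph{coefficient} $f$ is a local section of $\cF^k$. We call
such a sum a \emph{formula} for $w$. A section of $B^n\cF^k$ is one with
$\sigma w=0$.

As in \cite{gaj}, the operators $d$, $\partial$ and $\db$ act on the
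coefficients only, logarithmically when $k=0$. They do not depend on the
formula. Indeed, suppose a sum of monomials vanishes near $x$, and
collect those with $(t_0(x),\dots,t_n(x))$ equal to a given point of
$(0,1]\times(0,1)^n$, the set that indexes a basis of $EB^n\Z$. Near $x$
their breakpoint vectors stay in this set and apart from all the others.
So their coefficients add up to zero near $x$, and so do the derivatives
of these coefficients.

A section $w$ is \emph{holomorphic} if it has formulas with coefficients
of type $(k,0)$ and $\db w=0$. In that case $\sigma w$ and
$dw=\partial w$ are holomorphic too.

Call an open cover $\{U_c\}_{0<c<1}$ of $M$ \emph{adapted} to $w$ if each
$x\in M$ lies in all but finitely many $U_c$, and $w$ has a formula near
$x$ in which $t(x)\neq c$ for every breakpoint $t$ and every $U_c\ni x$.
The integers $[t(y)](c)$ are then constant for $y$ near $x$. To get an
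adapted cover, take a locally finite family of compact sets $N$ whose
interiors cover $M$, with a formula for $w$ around each $N$. Let $U_c$
be the complement of all the sets $\{x\in N: t(x)=c\}$, where $t$ is a
breakpoint of the formula chosen for $N$. A cover adapted to $w$ is
adapted to $\sigma w$ and $dw$. If $\{U'_c\}$ is adapted to $w'$, then
$\{U_c\cap U'_c\}$ is adapted to both sections.

Finally, let $\{V_i\}_{i\geq1}$ be a locally finite open cover and
$\{\rho_i\}$ a smooth partition of unity with $\supp\rho_i\subset V_i$.
Cut $[0,1)$ into intervals of lengths $\rho_i(x)$, with indicator
functions
\begin{equation}\label{e}
 e_i=[\varphi_i]-[\varphi_{i-1}],\qquad
 \varphi_i=\rho_1+\cdots+\rho_i,\quad\varphi_0=0.
\end{equation}
Then $\sum e_i=1$, and near $x$ only the finitely many $e_i$ with
$x\in\supp\rho_i$ are nonzero.

\section{$k$-connections on principal $B^s\Cst$-bundles}

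Here we recall the definition of the groups $L$ and $L^{hol}$. From now
on, sections are either all smooth or all holomorphic.

Fix $q\geq1$. For $n\geq0$ and $0\leq k<q$ let $C^{n,k}$ be the group of
global sections of $EB^n\cF^k$, and put $C^{n,k}=0$ otherwise. A
\emph{principal $B^s\Cst$-bundle with $k$-connections}, $1\leq k<q$, is a
sequence of sections $\omega_k\in C^{s+1-k,k}$, $0\leq k<q$, with
\[ \sigma\omega_0=0,\qquad
   d\omega_k=(-1)^k\sigma\omega_{k+1}\quad(0\leq k\leq q-2). \]
The bundle is the one induced by $\omega_0\colon M\to B^{s+1}\Cst$, and
$(-1)^k\omega_k$ is its $k$-connection. Equivalence is generated by the
moves
\begin{equation}\label{move}
 \omega_k\mapsto\omega_k+(-1)^k\sigma\alpha,\qquad
 \omega_{k+1}\mapsto\omega_{k+1}+d\alpha,\qquad\alpha\in C^{s-k,k},
\end{equation}
the second change being absent for $k=q-1$ \cite[\S\S5--6]{gaj}. In other
words, if $C^\ast$ is the total complex with differential
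$D=d+(-1)^k\sigma$, then the group of equivalence classes is
$H^{s+1}(C^\ast)$.

A bundle with a connection can also be given by transition functions
$g_{ij}$ in $B^s\cF^0$ and local sections $\theta_i$ of $B^s\cF^1$ with
$\theta_i-\theta_j=dg_{ij}$. An isomorphism is then a family of local
sections $b_i$ of $B^s\cF^0$ with $g'_{ij}=g_{ij}+b_i-b_j$ and
$\theta'_i=\theta_i+db_i$. For completeness we check that the two
descriptions agree.

\begin{Le}\label{bundles}
Isomorphism classes of bundles, respectively of bundles with a
connection, correspond bijectively to maps $\omega_0$, respectively to
pairs $(\omega_0,\omega_1)$, modulo the move \eqref{move} with $k=0$.
\end{Le}

\begin{proof}
Let $\ev_c\colon EB^nG\to B^nG$ replace $a_0$ by the constant $a_0(c)$.
It is the identity on $B^nG$. If $\{U_c\}$ is adapted to $w$, then
$\ev_cw$ is a smooth section over $U_c$ and $\db\ev_cw=\ev_c\db w$. So
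$\omega_0=\ev_c\omega_0$ has formulas with $t_0=1$, and deleting this
entry gives smooth local lifts $u$, with $\sigma u=\omega_0$. Subtracting
$\ev_cu$ for a suitable $c$, we may assume $\ev_cu=0$. If $\omega_0$ is
holomorphic then so is $u$, because $\sigma\db u=0$ gives
$\db u=\ev_c\db u=0$.

Local lifts $u_i$ give the data $g_{ij}=u_i-u_j$ and
$\theta_i=du_i-\omega_1$ of the induced bundle. All data
$(g_{ij},\theta_i)$ on a cover $\{V_i\}$ as in \eqref{e} arise in this
way: put $u_i=\sum_je_j\otimes g_{ij}$, so that $u_i-u_j=g_{ij}$, and
then $\omega_0=\sigma u_i$ and $\omega_1=du_i-\theta_i$. Lastly, the
equation $\alpha=u'_i-u_i-b_i$ matches isomorphisms $\{b_i\}$ with global
sections $\alpha$ such that $\omega'_0=\omega_0+\sigma\alpha$ and
$\omega'_1=\omega_1+d\alpha$. For bundles alone, omit $\theta_i$ and
$\omega_1$.
\end{proof}

\section{Bar cochains as \v Cech cochains}

In this section we compute the cohomology of $C^\ast$. For
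$c_0,\dots,c_n\in(0,1)$ define a homomorphism $EB^nG\to G$ by
\begin{equation}\label{psi}
 \br{(a_0|\cdots|a_n)f}_{c_0\dots c_n}
 =a_0(c_0)\prod_{j=1}^n\bigl(a_j(c_j)-a_j(c_{j-1})\bigr)\cdot f.
\end{equation}
As a function of the $c_j$, the integer in front of $f$ is the cup
product $a_0\smile\delta a_1\smile\cdots\smile\delta a_n$, where $\delta$
is the \v Cech coboundary. Hence $\br{\sigma w}=\delta\br{w}$.

Now let $w$ be a section with an adapted cover $\{U_c\}$, and apply
\eqref{psi} at each point. On $U_{c_0}\cap\cdots\cap U_{c_n}$ the result
is locally a fixed integer combination of the coefficients of $w$. So
$\br w$ is a \v Cech cochain of $\cF^k$, with $\br{dw}=d\br w$ and
$\br{\db w}=\db\br w$. It is therefore holomorphic if $w$ is, and
$\br{Dw}=D\br w$ for the \v Cech differential $D=d+(-1)^k\delta$ of
$\cK$. Since adapted covers can be intersected, we obtain a homomorphism
in cohomology that is independent of all choices.

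\begin{Prop}\label{main}
For every $m$, the map $w\mapsto\br w$ induces an isomorphism
$H^m(C^\ast)\to\check\bH^m(\cK)$.
\end{Prop}

\begin{proof}
For a \v Cech cochain $z$ on a cover $\{V_i\}$ as in \eqref{e}, put
\begin{equation}\label{phi}
 \Phi z=\sum_{i_0,\dots,i_n}(e_{i_0}|\cdots|e_{i_n})\,z_{i_0\dots i_n}.
\end{equation}
Locally this is a formula with breakpoints $\varphi_i$, and $\Phi$
commutes with $d$ and $\db$. Also $\Phi\delta=\sigma\Phi$. Indeed, in the
term of $\Phi\delta z$ in which $z$ lacks the index $i_j$, summing over
$i_j$ puts $1$ in the $j$th place. This gives $\sigma\Phi z$ for $j=0$
and zero for $j>0$.

\emph{Surjectivity.} Represent a given class by an alternating cocycle
$z$ on such a cover. The sets
$U_c=\{x:\varphi_i(x)\neq c\text{ for all }i\}$ form a cover adapted to
$\Phi z$. The sets
\[ W_{c,l}=\{x:\varphi_{l-1}(x)<c<\varphi_l(x)\}\subset U_c\cap V_l \]
form a common refinement of the two covers. On $W_{c,l}$ the number
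$e_i(c)$ is $1$ for $i=l$ and $0$ otherwise. So on
$W_{c_0,l_0}\cap\cdots\cap W_{c_n,l_n}$, a term of \eqref{phi} contributes
to \eqref{psi} only if $i_0=l_0$ and $i_j\in\{l_{j-1},l_j\}$ for
$j\geq1$. As $z$ vanishes on repeated indices, this forces $i_1=l_1$,
then $i_2=l_2$, and so on. Thus
\[ \br{\Phi z}_{c_0\dots c_n}=z_{l_0\dots l_n}, \]
and $\br{\Phi z}$ and $z$ are the same cocycle on the common refinement.

\emph{Injectivity.} Let $Dw=0$, let $\{U_c\}$ be adapted to $w$, and
suppose that the class of $\br w$ is zero. Then there is a refinement
$\{V_i\}$ as in \eqref{e}, say $V_i\subset U_{c_i}$, on which $\br w$
becomes a coboundary $Dy$. So $Tw=D\Phi y$, where
\[ Tv=\sum_{i_0,\dots,i_n}(e_{i_0}|\cdots|e_{i_n})\,
   \br v_{c_{i_0}\dots c_{i_n}}. \]
It remains to see that $Tw-w$ is a coboundary.

At each point of $M$, the map $T$ is an endomorphism of the groups
$EB^nG$ that commutes with $\sigma$ and fixes $G\subset EG$. Let $R$ act
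on the first entry by the bilinear rule $[t']\ast[t]=[t't]$, for which
$1$ acts as the identity. Define $h\colon EB^nG\to EB^{n-1}G$ by $h=0$
for $n=0$ and
\begin{equation}\label{h}
 h\bigl((a_0|a_1|\cdots|a_n)f\bigr)
 =a_0\ast(T-\id-\sigma h)\bigl((a_1|\cdots|a_n)f\bigr).
\end{equation}
The case $a_0=1$ says that
\begin{equation}\label{htpy}
 h\sigma+\sigma h=T-\id.
\end{equation}
For \eqref{h} to be well defined, its right side must vanish when $a_j=1$
for some $j\geq1$. This is clear for $j\geq2$. For $j=n=1$ it holds
because $T$ fixes $G$. For $j=1<n$ the argument has the form $\sigma v$,
and \eqref{htpy} for $v$, known by induction, gives
$\sigma h\sigma v=(T-\id)\sigma v$.

Now take the formula for $w$ near a point $x$ that the adapted cover
provides. Only the indices $i$ with $x\in\supp\rho_i\subset U_{c_i}$
enter into $T$ near $x$, and for these the integers $[t](c_i)$ are
constant near $x$. By induction on $n$, the map $h$ therefore takes each
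monomial of the formula to a fixed integer combination of monomials with
the same coefficient $f$, whose breakpoints are products of the $t$'s and
$\varphi_i$'s. The combination does not depend on $f$. So $hw$ is a
smooth section with $dhw=hdw$ and $\db hw=h\db w$; in particular it is
holomorphic if $w$ is. Writing $H=(-1)^kh$ in form degree $k$, we get
from \eqref{htpy}
\[ Tw-w=DHw+HDw=DHw. \qedhere \]
\end{proof}

\section{Smooth and holomorphic Deligne cohomology}

We can now derive the statements of the introduction.

\begin{proof}[Proof of Theorems H, A and D]
Proposition~\ref{main} with $m=r-1$ gives
\begin{align*}
 L(M;r-2,q-1)&\cong\bH^r(M,\Z(q)^\infty_D),\\
 L^{hol}(X;r-2,q-1)&\cong\bH^r(X,\Z(q)_D)
\end{align*}
for all $r\geq2$ and $q\geq1$. The second line is the first assertion of
Theorem~D. For $q=1$ the first line is Theorem~H, by Lemma~\ref{bundles}
and the isomorphism in \eqref{char}.

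The map $w\mapsto\br w$ acts on each $\omega_k$ separately, and by the
same formula in both settings. So it carries the forgetful map
$[\omega_0,\dots,\omega_{q-1}]\mapsto[\omega_0]\in L(M;r-2,0)$ to
\eqref{char}, and identifies the kernels and the images of these two
maps. In the smooth case with $r=q=p$, the kernel is $L_0$, since a move
with $k=0$ makes $\omega_0=0$ when the bundle is trivial. In the
holomorphic case with $r=2p$ and $q=p$, the kernel and image are $L'$ and
$L''$ by definition. This gives both diagrams.
\end{proof}

\begin{Rem}\label{flat}
The companion Theorems B and C of \cite{gaj} follow in the same way,
provided that a connection is called flat when $\theta_i=0$ in suitable
trivializations (see A.4). For $q=1$, the proofs of Lemma~\ref{bundles}
and Proposition~\ref{main} hold unchanged with the condition $dw=0$ in
place of $\db w=0$. They identify isomorphism classes of flat
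$B^{p-2}\Cst$-bundles with $H^{p-1}(M,\Cst)$, which is
$\bH^p(M,\Z(q)^\infty_D)$ for $q>p$. The map
$\omega_0\mapsto(\omega_0,0,\dots,0)$ corresponds to the inclusion of the
constant sheaf $\Cst$ in $\cK$. For an element of $L(M;p-2,p-1)$ we have
$\sigma d\omega_{p-1}=0$, so $d\omega_{p-1}$ is the ordinary form
$d\br{\omega_{p-1}}_c$, the curvature of the Deligne class. Hence the
classical exact sequences in those two theorems are carried to their
geometric versions as above.
\end{Rem}

\appendix
\section{Remarks on the definitions}

This appendix explains our reading of \cite{gaj}. The proofs above do not
depend on it.

\subsection{Smooth sections}
Gajer defines $d$, $\dlog$ and $\db$ for maps given locally by
expressions $|t_1,\dots,t_m,h_0[h_1|\cdots|h_m]|$, with smooth $t_j$ and
with $h_j$ recursively of the same kind. Such an expression equals
$1\otimes h_0+\sum(1-[t_j])\otimes h_j$, and each monomial \eqref{mono}
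is such an expression. Our sections thus form exactly the sheaf of groups
that these maps generate. One could also allow all continuous
breakpoints, with no change in the proofs.

In \cite[\S1]{gaj} a map is instead called smooth if it pulls smooth
functions back to smooth functions. These maps do not form a group. The
function $\sum x_j(\log|g_j|)^2$ is smooth on $E\Cst$. If $f$ is the
constant $2\in\Cst$, the maps $[t]f$ and $[t']f$ are smooth in
$(t,t')\in(0,1)^2$, but their difference pulls this function back to
$(\log2)^2\,|t-t'|$.

\subsection{The last move}
For $q=s+2$, the moves \eqref{move} are those of the inductive definition
in \cite[\S5]{gaj}. If $2\leq q\leq s+1$, stopping that induction at the
$(q-1)$-connection would leave out the move with $k=q-1$. The proof of
Theorem~D in \cite[\S6]{gaj} includes it, since it takes equivalent to
mean cohomologous. Without it $d\omega_{q-1}$ would be an invariant, and
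the map to Deligne cohomology would not be injective when $\dim X\geq q$.
To see this, take $(0,\dots,0,\sigma\alpha)$ with
$\alpha=([\rho]|[\frac12]|\cdots|[\frac12])\beta$, where $\rho$ is a bump
function in a chart and $\beta$ is a holomorphic $(q-1)$-form there with
$d\beta$ nowhere zero.

\subsection{Holomorphic structures}
In \cite{gaj} the group $L''$ is labeled as the bundles admitting
holomorphic structures, and is obtained as the image of the middle group.
The $k$-connections must be counted as part of the structure. By the case
$q=1$ of Theorem~D, the bundles that merely have holomorphic transition
functions form the kernel of $H^{2p}(X,\Z)\to H^{2p}(X,\cO_X)$. For a
cubic fourfold and $p=2$ this is all of $H^4(X,\Z)$, although
$h^{3,1}=1$.

\subsection{Flatness}
For $s\geq1$, Gajer's condition $d\theta_i=0$ need not imply the flatness
used in Remark~\ref{flat}. In each square $Q$ removed from the
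Sierpi\'nski carpet $S\subset\R^2$ choose two disjoint open discs. Let
$t\colon\R^2\to[0,\frac12]$ be smooth and positive exactly on the first
discs. Let $\beta$ be a real $1$-form with $d\beta$ positive on the
second discs and zero elsewhere. Then $\theta=(1|[t])\beta$ is a
connection on the trivial $B\Cst$-bundle, and $d\theta=0$.

Suppose $\theta=du$ near a point of $S$, where $u$ has a formula with
coefficients $f_j$. At each nearby point of the first discs, and by
continuity of $S$, the form $\beta$ equals one of the finitely many
closed forms $\sum_{j\in J}\dlog f_j$. By Baire's theorem a single $J$
serves on a nonempty open subset of $S$, and so on the boundary of some
small $Q$. Then $\int_Qd\beta=0$, which is false. So $\theta$ is not
locally trivial, although $H^2(\R^2,\Cst)=0$. This concerns only Theorems
B and C of \cite{gaj}; our proof of Theorem~A does not pass through them.

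\end{document}
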